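\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Null filtrations, curvature and the classification of eleven-dimensional supergravity backgrounds with more than 24 Killing spinors}
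\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the bosonic backgrounds of eleven-dimensional supergravity that admit more than $24$ Killing spinors. Locally, such a background is either maximally supersymmetric or isometric to the plane wave discovered by Michelson. In particular, that wave is the only local geometry with $26$ Killing spinors, and no simply connected background has exactly $25$.

We filter the spinor module and the supercovariant curvature by the stabiliser of a null line. The lowest graded piece of the integrability conditions is an algebraic system for $\Spin(9)$, which we solve completely in the relevant range. The geometry is then recovered by varying the null line.

We deduce the corresponding classification for massless type IIA supergravity.
\end{abstract}

\section{Introduction and motivation}
This article studies a classification problem in supergravity, using filtrations similar to those of Taghavi-Chabert \cite{TC}. In that work, a pure spinor determines a totally null subspace, whose parabolic stabiliser filters the spinor and curvature modules. Spinorial differential equations are then studied one graded piece at a time. Here the null subspace is a line, and the equation is the Killing spinor equation of eleven-dimensional supergravity.

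Let $(M,g,F)$ be a background of this theory, and let $N\le 32$ be the dimension of its space of Killing spinors. The backgrounds with $N=32$ are locally Minkowski space, $\mathrm{AdS}_4\times S^7$, $\mathrm{AdS}_7\times S^4$ and the Kowalski-Glikman wave \cite{FP}. Those with $N>16$ are locally homogeneous \cite{FH}, and their classification is a long-standing problem \cite{FS}. Gran, Gutowski, Papadopoulos and Roest \cite{GGPR,GGP30} showed that $N\ge30$ forces local maximal supersymmetry. Di Bella, de Graaf and Santi \cite{DGS} recently obtained further rigidity results under hypotheses on the rank and support of $F$.

On the side of examples, there are plane waves with $N=18,20,22,24$ \cite{CLP,GH}, and time-dependent waves can also have $N>16$ \cite{BMO}. Michelson \cite{Mi} found the following wave, which has $N=26$:
\begin{gather}
g=2\,dx^+dx^--\Big(\sum_{i=1}^7(x^i)^2+\tfrac14(x^8)^2+\tfrac14(x^9)^2\Big)(dx^+)^2+\sum_{i=1}^9(dx^i)^2,\qquad F=dx^+\wedge\varphi, \label{eq-wave}\\
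\varphi=-3e_{123}+\sum_{i=1}^3e_i\wedge\omega_i,\qquad \omega_1=e_{45}-e_{67},\quad \omega_2=-e_{46}-e_{57},\quad \omega_3=e_{56}-e_{47}. \label{eq-phi}
\end{gather}
Here $e_i=dx^i$. By computer, he checked its uniqueness within two families of time-independent plane waves. The analogous background of type IIB supergravity, which has $28$ Killing spinors, is known to be locally unique \cite{GGP28}. That theory has an algebraic Killing spinor equation, for which there is no counterpart in eleven dimensions.

Our aim is to prove the uniqueness of \eqref{eq-wave} with no ansatz, and in the whole range $N>24$. We shall
\begin{itemize}
\item show that a background with $N>24$ is locally maximally supersymmetric or locally isometric to \eqref{eq-wave}, so that $N\in\{26,32\}$ if $M$ is simply connected;
\item show that massless type IIA supergravity has just two local geometries with $N>24$.
\end{itemize}
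The examples with $N=24$ show that the hypothesis cannot be weakened. Our use of filtrations differs from that of \cite{TC} in two respects:
\begin{itemize}
\item no null line is distinguished, and we use all of them;
\item the metric on the screen space of a real null line is positive definite, and the argument depends on this.
\end{itemize}

Several ingredients come from earlier work. The graded curvature that we consider is the supercovariant curvature of a Penrose limit \cite{BFP}, familiar from the study of plane waves \cite{CLP,GH,BMO}, although no limit is taken below. Producing isometries from Killing spinors annihilated by a null vector is in the spirit of \cite{FMP,FH}. The constraints imposed by those isometries that fix a point were exploited in \cite{FS,Sa}.

\paragraph{Structure of the paper:} Section \ref{sec-spin} contains the linear algebra of large subspaces of $\Spin(9)$-spinors. In section \ref{sec-curv}, Proposition \ref{prop-graded} extracts an algebraic system from a background and a null line. That system is solved in Theorem \ref{thm-alg} of section \ref{sec-class}. Section \ref{sec-geom} contains the main result, Theorem \ref{thm-main}, and its application to type IIA supergravity, Corollary \ref{cor-IIA}.

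\section{Spinor calculus}\label{sec-spin}
Standard facts on octonions, triality, $\mathrm G_2$ and $\Spin(7)$ can be found in \cite{Ha}.

\subsection{Spinors in dimension nine}
Let $W$ be a nine-dimensional Euclidean space with orthonormal basis $(e_i)$. Let $\Delta\cong\R^{16}$ be an irreducible Clifford module, with $y^2=|y|^2$ for $y\in W$, and with an inner product for which vectors act symmetrically. Clifford multiplication is written as juxtaposition.

We have $\operatorname{End}\Delta=\bigoplus_{p=0}^4\wedge^pW$. The summands with $p=0,1,4$ are symmetric, and those with $p=2,3$ are skew. The map $\Phi(Q):=\sum_ie_iQe_i$ acts on $\wedge^pW$ as $(-1)^p(9-2p)$. We identify $\so(W)$ with $\wedge^2W$ in such a way that $[C,y]$ is the image of $y$ under $C$.

Define the symmetric map $\kappa:\Delta\times\Delta\to W$ by $\ip{\kappa(\chi,\chi')}{y}=\ip{\chi}{y\chi'}$. For a unit vector $y$, let $\Delta_y$ be its $+1$-eigenspace, so that $\Delta=\Delta_y\oplus\Delta_{-y}$. Each spinor $\chi\neq0$ lies in exactly one $\Delta_y$, and then
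\begin{equation}\label{eq-hopf}
\kappa(\chi,\chi)=|\chi|^2y,\qquad W\chi=\R\chi\oplus\Delta_{-y}.
\end{equation}
One can identify $\Delta$ with $\Oc^2$ so that the spaces $\Delta_y$ become the octonionic lines $\{(a,ma):a\in\Oc\}$, of slope $m\in\Oc$, and $0\oplus\Oc$. Any two unit spinors in $\Delta_y$ and $\Delta_{-y}$ can be taken to be $(1,0)$ and $(0,1)$.

\subsection{Large subspaces of spinors}
Fix a subspace $E\subset\Delta$ of dimension $n\ge9$, with orthogonal projection $\Pi$. Define $P_y\subset E$ and $v\in W$ by
\[
P_y:=E\cap\Delta_y,\qquad \ip{v}{y}:=\tr(\Pi y).
\]
Since $\dim P_y\ge n-8\geq1$, every unit vector has the form $\kappa(\chi,\chi)$ with $\chi\in E$.

\begin{defn}
A linear map $L:E\to\Delta$ is \emph{vertical} if $LP_y\subset\Delta_y$ for all unit $y$, and \emph{antivertical} if $LP_y\subset\Delta_{-y}$ for all unit $y$. The subspace $E$ is \emph{exceptional} if $n\le10$ and $\dim P_z\ge7$ for some unit vector $z$, which is then unique.
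\end{defn}

For $E=\Delta$, the next lemma reflects the absence of linear vector fields tangent to the octonionic Hopf fibres; see \cite{OPPV}.

\begin{lem}\label{lem-vert}
If $L$ is vertical, then $|L\chi|/|\chi|$ is constant on $E\setminus\{0\}$. If, in addition, $E$ is not exceptional, then $L$ is a scalar.
\end{lem}
\begin{proof}
We may assume $(1,0),(0,1)\in E$. Write $L(1,0)=(c,0)$. For $(a,b)\in E$, the spinor $(1+ta,tb)$ lies on a line of slope $tb+O(t^2)$, and so does its image. Hence the second component of $L(a,b)$ is $bc$. In particular $L(0,1)=(0,c)$. Exchanging the two factors, we obtain $L(a,b)=(ac,bc)$, which proves the first claim.

Suppose $c\notin\R$ and put $\C=\R+\R c$. If $(a,ma)\in E$, verticality says that $(ma)c=m(ac)$, so $m$, $a$ and $c$ lie in a quaternion subalgebra. Thus, for every $(a,b)\in E$, the components of $a$ and $b$ in $\C^\perp\cong\C^3$ are linearly dependent over $\C$.

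The image of $E$ in $\C^3\otimes\C^2$ therefore consists of tensors of rank at most one, and has real dimension at least $n-4\ge5$. Its complex span satisfies the same quadratic equations and has complex dimension at least three, so it equals $\C^3\otimes u$ for some $u$. This is the image of an octonionic line $\Delta_z$ with slope in $\C\cup\{\infty\}$. Hence $E$ lies in the ten-dimensional space $\Delta_z+(\C\oplus\C)$, and is exceptional.
\end{proof}

\begin{lem}\label{lem-anti}
If $n\ge10$, no antivertical map is injective.
\end{lem}
\begin{proof}
By \eqref{eq-hopf} and a dimension count, there is a $y$ with $E^\perp\cap\Delta_{-y}=0$. Then $E$ projects onto $\Delta_{-y}$. Take $\Delta_y=\Oc\oplus0$ and $(1,0)\in P_y$, and write $L(a,0)=(0,f(a))$ on $P_y$.

The orthogonal complement of the line of slope $m$ is $\{(-\bar mb,b)\}$. Differentiating at $(a,0)\neq0$ as above, we find that for $(a',za)\in E$ the first component of $L(a',za)$ is $-\bar zf(a)$. Comparison with the case $a=1$ gives $(\bar a\bar z)f(1)=\bar zf(a)$ for all $z\in\Oc$. In particular $f(a)=\bar af(1)$. Choose $(a,0)\in P_y$ with $a\notin\R$. In a quaternion subalgebra containing $a$ and $f(1)$, choose $z$ not commuting with $a$. It follows that $f(1)=0$.
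\end{proof}

\begin{lem}\label{lem-est}
Let $L:E\to\Delta$ satisfy $\kappa(L\chi,\chi')=\kappa(\chi,L\chi')$ for all $\chi,\chi'\in E$. If $|v|\le n-4$, then $\ip{\chi}{L\chi}$ is constant on the unit sphere of $E$. If $|v|<n-4$, then $L$ is a scalar.
\end{lem}
\begin{proof}
Extend $L$ by zero on $E^\perp$, and subtract a multiple of $\Pi$ so that $\tr L=0$. Write $L=L_s+L_a+L_o$, where $L_s$ and $L_a$ are the symmetric and skew parts of $\Pi L$. We use Hilbert--Schmidt norms.

By hypothesis $\Pi e_iL$ is symmetric, so $\|\Pi e_iL\|^2=\tr(e_iLe_iL)$. Summing over $i$ gives
\[
\tr\big(L^T\Phi(\Pi)L\big)=\tr\big(\Phi(L)L\big).
\]
Since $\Phi(\Pi)=\Pi+\frac12(n-v)$, the left side is at least $\|L_s\|^2+\|L_a\|^2+\frac12(n-|v|)\|L\|^2$. In terms of the components $L_p\in\wedge^pW$, the right side is
\[
-7\|L_1\|^2+\|L_4\|^2-5\|L_2\|^2+3\|L_3\|^2\le\big(\|L_s\|^2+\tfrac12\|L_o\|^2\big)+3\big(\|L_a\|^2+\tfrac12\|L_o\|^2\big).
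\]
Therefore $(n-|v|)\|L\|^2\le4\|L_a\|^2+4\|L_o\|^2$. This gives $L_s=0$ in the first case and $L=0$ in the second.
\end{proof}

\subsection{Stabilisers of spinors}
\begin{lem}\label{lem-parity}
A non-zero element of $\so(W)$ has a kernel of dimension at most eight in $\Delta$. If a subalgebra $\mfa\subset\so(W)$ annihilates a six-dimensional subspace of $\Delta$, then every non-trivial irreducible $\mfa$-submodule of $W$ has even dimension.
\end{lem}
\begin{proof}
An element with rotation numbers $t_1\ge\dots\ge t_4\ge0$, $t_1>0$, has eigenvalues $\frac{i}{2}(\pm t_1\pm t_2\pm t_3\pm t_4)$ on $\Delta$. Suppose that at least six of them vanish. If $t_4=0$, two of the numbers $t_1\pm t_2\pm t_3$ vanish, so $t$ is proportional to $(1,1,0,0)$. If $t_4>0$, three of the equations
\[
t_1=t_2+t_3+t_4,\quad t_1+t_4=t_2+t_3,\quad t_1+t_3=t_2+t_4,\quad t_1+t_2=t_3+t_4
\]
hold. The first excludes the others, so $t$ is proportional to $(1,1,1,1)$. The kernels have dimensions eight and six respectively.

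It follows that $\mfa$ has rank at most one. If $\mfa$ is abelian, we are done. Otherwise $\mfa\cong\su(2)$. A non-trivial summand of odd dimension would then force $W$ to be the sum of two adjoint modules and a trivial module. In that case $\Delta\otimes\C$ would be four copies of $\C^2\otimes\C^2$, which contain only four independent invariants.
\end{proof}

\subsection{The model three-form}\label{sec-model}
Split $W=W_+\oplus W_-$ orthogonally, with $\dim W_-=2$, and let $\tau$ be the product of an orthonormal basis of $W_-$. Then $\Delta=\R^8\otimes\C$, where $\tau$ acts as $i$ and $y\in W_+$ acts as $i\gamma_y$, with $\gamma_y$ real and skew. The forms in $\wedge^3W_+$ are exactly the operators $\tau s$ with $s$ a tracefree symmetric endomorphism of $\R^8$.

\begin{lem}\label{lem-model}
Suppose that $\theta=\tau s\in\wedge^3W_+$, where $s=1$ on a five-dimensional subspace $X\subset\R^8$ and $s=-\frac53$ on $X^\perp$. Then $\theta=\frac13\varphi$ in a suitable orthonormal basis. Its stabiliser in $\so(W_+)$ is $\so(4)$. Under this algebra $X=\R\oplus X_4$, where $X_4$ is the standard module and is preserved by $\gamma_{e_1}$ and $\gamma_{e_2}$.
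\end{lem}
\begin{proof}
The form $\varphi+4e_{123}$ is a standard $\mathrm G_2$-form. The subalgebra $\so(4)\subset\mathfrak g_2$ fixing $e_{123}$ splits $\R^8$ as $\R\oplus\R^3\oplus X_4$. Up to a common sign, which is changed by $e_j\mapsto-e_j$, the forms $\varphi+4e_{123}$ and $e_{123}$ act on these summands as $\tau\cdot(7,-1,-1)$ and $\tau\cdot(1,1,-1)$. So $\varphi$ acts as $\tau\cdot(3,-5,3)$. Now use the fact that $\Spin(7)$ is transitive on the $15$-dimensional Grassmannian of three-planes in $\R^8$. The last assertion holds because $e_1$ and $e_2$ commute with $e_{123}$.
\end{proof}

By the \emph{spectrum} of a three-form $\phi$ we mean the list of eigenvalues of the quadratic form $y\mapsto|\iota_y\phi|^2$. The spectrum of $\varphi$ on $W$ is
\begin{equation}\label{eq-spec}
(11,11,11,3,3,3,3,0,0).
\end{equation}

\section{Decomposition of the curvature}\label{sec-curv}
\subsection{Backgrounds and their Killing spinors}
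We use the conventions of \cite{GP}, with signature $(-,+,\dots,+)$. A \emph{background} is a connected, time-oriented, eleven-dimensional Lorentzian spin manifold $(M,g)$ with a closed four-form $F$ such that
\[
d{\star}F=-\tfrac12F\wedge F,\qquad \mathrm{Ric}(X,Y)=\tfrac12\ip{\iota_XF}{\iota_YF}-\tfrac16|F|^2g(X,Y).
\]
The spinor bundle has real rank $32$, and carries a symplectic form $(\cdot,\cdot)$ for which vectors are skew-adjoint. \emph{Killing spinors} are the parallel sections of
\[
\mcD_X=\nabla_X-\beta_X,\qquad \beta_X=\tfrac1{24}(XF-3FX).
\]
With $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the curvature of $\mcD$ is
\[
\mcR(X,Y)=R(X,Y)-(\nabla_X\beta)_Y+(\nabla_Y\beta)_X+[\beta_X,\beta_Y].
\]
It annihilates all Killing spinors. The background is \emph{locally maximally supersymmetric} if $\mcR=0$. We shall use the following published facts.
\begin{itemize}
\item[(F1)] The Clifford trace $\sum_ae^a\,\mcR(e_a,X)$ vanishes \cite{GP}.
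\item[(F2)] For a Killing spinor $\epsilon$, define $K_\epsilon$ by $g(K_\epsilon,X)=(\epsilon,X\epsilon)$. This is a Killing field preserving $F$. The Lie derivative $\mcL_{K_\epsilon}=\nabla_{K_\epsilon}-\nabla K_\epsilon$ preserves the space of Killing spinors, and $\mcL_{K_\epsilon}\epsilon=0$ \cite{GP,FMP}.
\item[(F3)] If $N>16$, the fields $K_\epsilon$ span every tangent space, so $(M,g,F)$ is locally homogeneous \cite{FH}.
\end{itemize}

\subsection{The filtration defined by a null line}
Fix a point $p$, put $V=T_pM$, and let $S$ be the spinor space at $p$. A null vector $\ell\neq0$ defines filtrations
\[
\R\ell\subset\ell^\perp\subset V,\qquad S_\ell:=\ker\ell=\ell S\subset S,
\]
in which $S_\ell$ is Lagrangian. Choose a null vector $\ell'$ with $g(\ell,\ell')=1$, and identify the screen space $\ell^\perp/\R\ell$ with $W=\{\ell,\ell'\}^\perp$. Then $\Delta:=S_\ell$ is a Clifford module for $W$. After changing the signs of $\ell$ and $\ell'$ if necessary, its inner product is $\ip{\chi}{\chi'}=(\chi,\ell'\chi')$.

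The lowest graded pieces of $F$, $\nabla F$ and $R$ are two three-forms and a symmetric endomorphism of $W$:
\[
\theta:=\tfrac1{12}(\iota_\ell F)|_W,\qquad \dot\theta:=\tfrac1{12}(\iota_\ell\nabla_\ell F)|_W,\qquad Ay:=R(\ell,y)\ell \bmod\ell .
\]
For any such triple $(\theta,\dot\theta,A)$, and for $y\in W$ and $\chi\in\Delta$, put
\begin{gather*}
\Omega_y:=3\theta y+y\theta,\qquad U_y:=9\theta^2y+6\theta y\theta+y\theta^2+3\dot\theta y+y\dot\theta-Ay,\\
B(\chi,\chi)y:=\kappa(\chi,\Omega_y\chi),\qquad T(\chi,\chi):=|\chi|^2\theta-B(\chi,\chi).
\end{gather*}
Since $y\Omega_y$ is skew, $B(\chi,\chi)$ lies in $\so(W)$, and as such it acts on $\Delta$. We polarise $B$ and $T$ to symmetric bilinear maps.

\begin{defn}
A quadruple $(\theta,\dot\theta,A,E)$, with $E\subset\Delta$ of dimension $n\ge9$, is \emph{admissible} if, for all $\chi,\chi'\in E$ and $y\in W$,
\begin{itemize}
\item[(A1)] $\tr A=-72|\theta|^2$, where $|\theta|^2=-\frac1{16}\tr\theta^2$;
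\item[(A2)] $U_y\chi=0$;
\item[(A3)] $[B(\chi,\chi'),\theta]=\ip{\chi}{\chi'}\dot\theta$;
\item[(A4)] $T(\chi,\chi')E\subset E$ and $T(\chi,\chi)\chi=0$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop-graded}
Let $\mcK$ be a space of Killing spinors of dimension at least $25$ that is preserved by $\mcL_{K_\epsilon}$ for all $\epsilon\in\mcK$. Let $S'\subset S$ be its space of values at $p$. Then $(\theta,\dot\theta,A,S'\cap S_\ell)$ is admissible. Moreover:
\begin{itemize}
\item $\ell\,\mcR(\ell,y)=U_y$ on $S_\ell$;
\item if $\epsilon_p=\chi\in S_\ell$, then at $p$ we have $K_\epsilon=|\chi|^2\ell$, and $\nabla K_\epsilon$ annihilates $\ell$ and induces $B(\chi,\chi)$ on the screen space.
\end{itemize}
\end{prop}
\begin{proof}
The space $E=S'\cap S_\ell$ has dimension at least $25+16-32=9$. Condition (A1) is the Einstein equation evaluated on $(\ell,\ell)$.

On $S_\ell$ we have $\ell F=[\ell,F]=2\iota_\ell F=24\theta$. Hence, for $\chi\in S_\ell$,
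\[
\beta_\ell\chi=\theta\chi,\qquad \ell\beta_y\chi=-\Omega_y\chi,\qquad \ell\beta_\ell=-3\theta\ell .
\]
These give $\ell[\beta_\ell,\beta_y]\chi=(3\theta\Omega_y+\Omega_y\theta)\chi$. In the same way, $\ell(\nabla_\ell\beta)_y\chi=-(3\dot\theta y+y\dot\theta)\chi$ and $\ell(\nabla_y\beta)_\ell\chi=0$. Finally, $\ell R(\ell,y)\chi=-[R(\ell,y),\ell]\chi=-(Ay)\chi$. Adding up, we obtain $\ell\,\mcR(\ell,y)\chi=U_y\chi$, and hence (A2).

Let $\epsilon_p=\chi\in S_\ell$. As $S_\ell$ is Lagrangian and preserved by $\ell^\perp$, we have $K_\epsilon=|\chi|^2\ell$ at $p$. For $C=(\nabla K_\epsilon)_p$ we have $g(CX,Y)=2(\chi,Y\beta_X\chi)$. Thus $C\ell=2\ip{\chi}{\theta\chi}\ell=0$. Using $2(\chi,\zeta)=\ip{\chi}{\ell\zeta}$ for $\zeta\in S$, we also find $g(Cy,z)=\ip{\chi}{z\Omega_y\chi}$ for $y,z\in W$.

So $C\in B(\chi,\chi)+\ell\wedge W$, and $\ell\wedge W$ annihilates $S_\ell$. Now (A3) is the lowest graded piece of $\mcL_{K_\epsilon}F=0$. On Killing spinors whose value at $p$ lies in $S_\ell$, the operator $\mcL_{K_\epsilon}$ acts as $T(\chi,\chi)$. This gives (A4), by (F2).
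\end{proof}

\begin{prop}\label{prop-flat}
Suppose that $N\ge25$ and that $U_y=0$ on $S_\ell$ for all null $\ell\in V$ and all $y$. Then $\mcR_p=0$.
\end{prop}
\begin{proof}
A non-zero spinor $\chi\in S_\ell$ determines the line $\R\ell$, since the vector dual to $X\mapsto(\chi,X\chi)$ spans it. The symplectic complement of $S'$ has dimension at most seven, so it meets $S_\ell$ trivially for a dense set of points in the nine-sphere of null lines. For these $\ell$ we have $S=S'+S_\ell$, and therefore $\ell\,\mcR(\ell,y)=0$. By continuity this holds for all null $\ell$ and all $y\perp\ell$.

For $\zeta\in S$, the spinor-valued two-form $u=\mcR\zeta$ has vanishing Clifford trace by (F1). Such two-forms constitute an irreducible module, the Cartan product of $\wedge^2V$ and $S$. Those satisfying $\ell\,u(\ell,y)=0$ for all null $\ell$ and $y\perp\ell$ form a submodule. It is proper: it does not contain $\ell'\wedge\psi$, where $\psi:W\to S_{\ell'}$ is non-zero and $\sum_ie_i\psi(e_i)=0$. Hence $u=0$.
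\end{proof}

\section{Classification of admissible quadruples}\label{sec-class}
Let $(\theta,\dot\theta,A,E)$ be admissible. Denote by $\mfk\subset\so(W)$ the stabiliser of $\theta$ and $E$. Let $\bar B$ be the mean of $B(\chi,\chi)$ over the unit sphere of $E$, and put
\[
\mfh:=\operatorname{span}\{B(\chi,\chi')-\ip{\chi}{\chi'}\bar B:\chi,\chi'\in E\},\qquad Z:=\{y\in W:\mfh y=0\}.
\]
The elements of $\mfh$ are linear combinations of the $T(\chi,\chi')$, and $\mfh\subset\mfk$ by (A3) and (A4). As $B$ is $\mfk$-equivariant, $\mfh$ is an ideal of $\mfk$, and $\bar B$ commutes with $\mfk$. In particular $\bar BZ\subset Z$. The vector $v$ lies in $Z$, and so does $z$ if $E$ is exceptional.

\begin{thm}\label{thm-alg}
Every admissible quadruple has $\dot\theta=0$. Up to a rescaling $(\theta,A)\mapsto(t\theta,t^2A)$ and a choice of orthonormal basis, it is of one of the following types:
\begin{itemize}
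\item[\rm(O)] $\theta=0$ and $A=0$;
\item[\rm(K)] $\theta=e_{123}$, all $U_y$ vanish on $\Delta$, and $Z=0$;
\item[\rm(M)] $\theta=\frac13\varphi$, with $A=-16$ on $W_+$ and $A=-4$ on $W_-$. In the notation of section \ref{sec-model}, $E\subset X\otimes\C$, $\mfh=\so(4)$ and $Z=W_-$.
\end{itemize}
\end{thm}

The proof occupies the rest of this section.

\subsection{First consequences}
For a unit spinor $\chi\in E$, the equation $\ip{\chi}{U_y\chi}=0$ and conditions (A3), (A4) give
\begin{align}
A\kappa(\chi,\chi)&=10\,\kappa(\theta^2\chi,\chi)-6\,\kappa(\theta\chi,\theta\chi)-2\,\kappa(\dot\theta\chi,\chi),\label{eq-A}\\
\dot\theta\chi&=\big(B(\chi,\chi)-\theta\big)\theta\chi.\label{eq-dot}
\end{align}
If $\theta E=0$, these imply $A=0$. Then $\theta=0$ by (A1) and $\dot\theta=0$ by (A3), which is type (O). From now on we assume $\theta E\ne0$.

Put $L=2\theta^2-\dot\theta$. Then $U_y-U_y^T=4(L^Ty-yL)$, and this bilinear form vanishes on $E$. So Lemma \ref{lem-est} applies to $L|_E$, and yields
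\begin{align}
|v|\le n-4\quad&\Longrightarrow\quad|\theta\chi|=\mu|\chi|\ \text{ on $E$, for a constant }\mu>0,\label{eq-mu}\\
v=0\quad&\Longrightarrow\quad\dot\theta=2(\theta^2+\mu^2)\ \text{ on }E.\label{eq-L}
\end{align}

\begin{lem}\label{lem-end}
Let $W=W_+\oplus W_-$ be an orthogonal splitting with $d=\dim W_-\in\{2,6\}$, and let $\tau$ be the product of an orthonormal basis of $W_-$. Let $\tilde E\supset E$ be a $\tau$-invariant subspace on which $\theta=\tau$, $\dot\theta=0$ and all $U_y$ vanish. Then $A=-16$ on $W_+$ and $A=-4$ on $W_-$. Furthermore:
\begin{itemize}
\item if $d=2$, then $\dot\theta=0$, $\theta$ is as in Lemma \ref{lem-model}, and $\tilde E=X\otimes\C$;
\item if $d=6$ and $W_-\tilde E$ spans $\Delta$, then $\dot\theta=0$, $\theta=\tau$ and all $U_y$ vanish on $\Delta$.
\end{itemize}
\end{lem}
\begin{proof}
The operator $\tau$ is skew, with $\tau^2=-1$ and $y\tau=\pm\tau y$ for $y\in W_\pm$. So \eqref{eq-A} gives the stated values of $A$. For $y\in W_\pm$ and $\chi\in\tilde E$ we then have $0=U_y\chi=Q_\pm y\chi$, where
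\[
Q_+=9\theta^2+6\theta\tau+3\dot\theta+15,\qquad Q_-=9\theta^2-6\theta\tau+3\dot\theta+3 .
\]
The symmetric parts of these operators are $(3\theta+\tau)^2+16$ and $(3\theta-\tau)^2+4$.

Let $d=2$. Being even, $\dim\tilde E$ is at least ten. A non-zero spinor $\zeta$ orthogonal to $W_+\tilde E$ would give a seven-dimensional subspace $W_+\zeta\subset\tilde E^\perp$, which is impossible. Hence $Q_+=0$, and $I=\frac14\tau^{-1}(3\theta+\tau)$ is orthogonal.

Now $\tr I=4$, because $\tau$ is a two-form and $\theta$ is a three-form. As $I=1$ on $\tilde E$, this forces $\dim\tilde E=10$ and $I=-1$ on $\tilde E^\perp$. Thus $\theta=\tau s$, with $s=1$ on $\tilde E$ and $s=-\frac53$ on $\tilde E^\perp$. The skew part of $Q_+=0$ gives $\dot\theta=0$. Then $Q_-=4-(3s-1)^2$ has kernel $\tilde E$, so $W_-$ preserves $\tilde E$. Therefore $W_-$ commutes with $s$ and anticommutes with $\theta$, that is, $\theta\in\wedge^3W_+$.

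Let $d=6$. By assumption $Q_-=0$. By (A1), $\tr\theta^2=-16$, and $\tr Q_-=0$ then gives $\tr(\theta\tau)=-16$. Hence $\tr(\theta-\tau)^2=0$, so $\theta=\tau$. The equation $Q_-=0$ becomes $\dot\theta=0$, and substitution gives $U_y=0$.
\end{proof}

\subsection{The case $Z\neq0$}
Let $y\in Z$ be a unit vector and put $w=\bar By$, which is orthogonal to $y$. Write $\theta=y\omega+\eta$, where $\omega=\iota_y\theta$ and $\eta$ are forms on $y^\perp$. Define
\[
\psi_y:=\Omega_y-w=4\omega-(2y\eta+w).
\]
For $\chi\in E$ we have $B(\chi,\chi)y=|\chi|^2w=\kappa(\chi,w\chi)$, that is, $\kappa(\chi,\psi_y\chi)=0$. By \eqref{eq-hopf}, $\psi_y|_E$ is vertical and $\psi_y\chi\perp\chi$. Note that $\omega$ preserves $\Delta_{\pm y}$, while $2y\eta+w$ exchanges them. Lemma \ref{lem-vert} therefore gives a constant $\lambda_y\geq0$ with
\begin{equation}\label{eq-lambda}
|\psi_y\chi|=4\lambda_y|\chi|\ \text{ on }E,\qquad \psi_y=4\omega\ \text{ on }P_{\pm y},
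\end{equation}
and $\lambda_y=0$ unless $E$ is exceptional. If $\lambda_y=0$, then
\begin{equation}\label{eq-first}
\theta=y\big(3\omega-\tfrac12w\big)\ \text{ on }E.
\end{equation}

\begin{lem}\label{lem-const}
If $Z\ne0$, then $|\theta\chi|=\mu|\chi|$ on $E$ for a constant $\mu>0$, and $\lambda_y=0$ for some unit vector $y\in Z$.
\end{lem}
\begin{proof}
Suppose first that $E$ is not exceptional. By \eqref{eq-mu}, we need only show that $|v|\le n-4$. Assume $v\neq0$ and take $y=v/|v|\in Z$. The operator $\Lambda=y\psi_y=4y\omega-2\eta-yw$ is skew and annihilates $E$. It is non-zero, as $\theta\ne0$.

We have $\tr(y\Lambda^2)=0$. Indeed, the squares of the three-form and two-form parts of $\Lambda$ contribute nothing, by parity, and the cross terms cancel because $y$ anticommutes with $yw$. Let $Q$ be the multiple of $\Lambda^2$ that is positive semi-definite with largest eigenvalue $1$. Then $0\le Q\le1-\Pi$, and $\tr Q\ge2$ since $\Lambda$ is skew. Hence
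\[
|v|=-\tr\big((1-\Pi-Q)y\big)\le\tr(1-\Pi-Q)\le14-n\le n-4 .
\]

Now suppose that $E$ is exceptional, and take $y=z$. The form $\omega^2+\lambda_z^2$ on $\Delta_z$ vanishes on $P_z$, which has codimension at most one. Its eigenvalues have even multiplicity, so it is zero. We claim that $\lambda_z=0$. Granting this, $\omega=0$, because $\so(8)$ acts faithfully on $\Delta_z$, and \eqref{eq-first} completes the proof.

Assume $\lambda_z>0$, so that $J=\omega/\lambda_z$ is a complex structure on $\Delta_z$. For $\chi\in\Delta_z$ and orthonormal $y_1,y_2\perp z$, the terms involving $\eta$ drop out of $\ip{\chi}{y_2\Omega_{y_1}\chi}$, and we get
\[
\ip{B(\chi,\chi)y_1}{y_2}=2\ip{y_2y_1\chi}{\omega\chi}-3\ip{y_2}{[\omega,y_1]}|\chi|^2 .
\]
Let $\chi,\chi'\in P_z$ be unit spinors. The element $B(\chi,\chi)-B(\chi',\chi')\in\mfh$ lies in $\so(z^\perp)$. By this formula and triality, it acts on $\Delta_z$ as a fixed non-zero multiple of $\chi\wedge J\chi-\chi'\wedge J\chi'$. Since $P_z$ meets every complex line in $\Delta_z$, these elements span $\su(4)$.

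As $\mfh$ preserves $P_{\pm z}$, it follows that $P_z=\Delta_z$, and that $\su(4)$ acts trivially on $P_{-z}$, which has dimension one or two. Thus $\Delta_{-z}=\R^6\oplus\R^2$ under $\su(4)$, with $P_{-z}\subset\R^2$. The form $\omega$ commutes with $\su(4)$, so it annihilates $\R^6$. The traces of $\omega^2$ on $\Delta_z$ and $\Delta_{-z}$ agree, whence $|\omega\chi|=2\lambda_z|\chi|$ on $P_{-z}$. This contradicts \eqref{eq-lambda}.
\end{proof}

\begin{prop}\label{prop-Zne0}
If $Z\ne0$, then after rescaling Lemma \ref{lem-end} applies with $d=2$.
\end{prop}
\begin{proof}
Rescale so that $\mu=1$, and let $y\in Z$ be any unit vector with $\lambda_y=0$. By \eqref{eq-lambda}, $\omega P_y=0$, so \eqref{eq-first} gives $|w|=2$. Taking norms in \eqref{eq-first} now yields
\[
3|\omega\chi|^2=\ip{\omega\chi}{w\chi}=\ip{\iota_w\omega}{\kappa(\chi,\chi)}\qquad(\chi\in E).
\]
The left side is non-negative, whereas $\kappa(\chi,\chi)$ takes every direction. Hence $\iota_w\omega=0$ and $\omega E=0$. By Lemma \ref{lem-parity} and \eqref{eq-first},
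\begin{equation}\label{eq-plane}
\iota_y\theta=0,\qquad \theta=\tfrac12(\bar By)\,y\ \text{ on }E .
\end{equation}

Put $y'=\frac12\bar By\in Z$ and $\tau=y'y$. As $\theta=\tau$ on $E$, the operator $\theta$ maps $P_{y'}$ into $\Delta_{-y'}$. So $\iota_{y'}\theta$ annihilates $P_{y'}$, and $\lambda_{y'}=0$ by \eqref{eq-lambda}. Thus \eqref{eq-plane} holds for $y'$ as well. Two-forms that agree on $E$ are equal by Lemma \ref{lem-parity}, so $\bar By'=-2y$.

It follows that every $B(\chi,\chi)$ with $\chi\in E$ preserves $W_-:=\operatorname{span}(y,y')$, and so commutes with $\tau$. Since $\theta\in\wedge^3W_+$, both $\theta$ and $\dot\theta=[\bar B,\theta]$ commute with $\tau$. Hence $\theta^2=-1$ on $E$, and \eqref{eq-dot} gives $\dot\theta\chi=\tau\theta\chi+\chi=0$ there. By \eqref{eq-A}, $A$ preserves $W_\pm$, so for $x\in W_\pm$ we have $U_x\tau=\pm\tau U_x$. We may therefore take $\tilde E=E+\tau E$.
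\end{proof}

\subsection{The case $Z=0$}
Here $v=0$ and $E$ is not exceptional. Rescale so that $\mu=1$ in \eqref{eq-mu} and \eqref{eq-L}.

\begin{lem}\label{lem-inv}
If $Z=0$, then $\theta E=E$, and $\theta^2=-1$ and $\dot\theta=0$ on $E$.
\end{lem}
\begin{proof}
Let $E_1=\{u\in E:\theta u\in E\}$. Let $E_2$ be its orthogonal complement in $E$, and put $r=\dim E_2$. Note that $\dim E_1\ge2n-16\ge2$.

For $u\in E_1$ we have $|\theta^2u|=|u|$ and $\ip{\theta^2u}{u}=-|u|^2$, so $\theta^2u=-u$. Thus $\theta$ is a complex structure on $E_1$, and $\dot\theta E_1=0$ by \eqref{eq-L}. It remains to show that $r=0$.

By (A3), each $T(\chi,\chi')$ commutes with $\theta$ on $E_1$, so it preserves $E_1$ and $E_2$. Polarising (A4) gives $T(\chi,\chi)\chi'+2T(\chi,\chi')\chi=0$. For $u\in E_1$ and $\zeta\in E_2$, we separate components and obtain
\[
T(u,u)E_2=0,\qquad T(\zeta,\zeta)E_1=0,\qquad T(u,\zeta)u=0,\qquad T(u,\zeta)\zeta=0 .
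\]
The trilinear form $\ip{T(u_1,\zeta)u_2}{u_3}$ on $E_1$ is therefore alternating. It changes sign when $\theta$ is moved from the second argument to the third, and hence between any two arguments. Moving $\theta$ round all three shows that it vanishes. So $T(u,\zeta)E_1=0$.

Let $\mfa_i$ be the ideal of $\mfk$ annihilating $E_i$. Then $\mfa_2$ annihilates $E_2\oplus\theta E_2$, which has dimension $2r$. We show that $Z\neq0$ whenever $r>0$.
\begin{itemize}
\item Let $r=1$ or $2$. For $\zeta\neq0$, the skew operators $T(\zeta,\zeta)$ and $T(u,\zeta)$ annihilate $\zeta$, and hence all of $E_2$. So $\mfh E_2=0$ and $\kappa(\zeta,\zeta)\in Z$.
\item Let $r\ge5$. Then $\mfa_2=0$ by Lemma \ref{lem-parity}. So $T(u,u)$ is the same for all unit $u\in E_1$, and annihilates $E_1$ by (A4). Thus $\mfh E_1=0$ and $\kappa(u,u)\in Z$.
\item Let $r=3$ or $4$. Then $\dim E_1\ge6$, as it is even. Let $T_i$ be the mean of $T(\chi,\chi)$ over the unit sphere of $E_i$. The element $T_1-T_2$ is central in $\mfk$, and the relations above give $\mfh\subset\mfa_1+\mfa_2+\R(T_1-T_2)$. By Lemma \ref{lem-parity}, applied to $\mfa_1$ and then to $\mfa_2$, the common kernel of $\mfa_1+\mfa_2$ in $W$ has odd dimension. The skew map $T_1-T_2$ preserves it, and so annihilates a non-zero vector in it. \qedhere
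\end{itemize}
\end{proof}

\begin{prop}\label{prop-Z0}
If $Z=0$, then Lemma \ref{lem-end} applies with $\tilde E=E$. If $d=6$, then $W_-E$ spans $\Delta$.
\end{prop}
\begin{proof}
By Lemma \ref{lem-inv}, $n$ is even, so $n\ge10$. Equation \eqref{eq-A} becomes
\[
\kappa(\theta\chi,\theta\chi)=\sigma\,\kappa(\chi,\chi),\qquad \sigma:=-\tfrac16(A+10).
\]
By \eqref{eq-hopf}, the symmetric map $\sigma$ preserves lengths, so it is an involution. Let $W_\pm$ be its $\pm1$-eigenspaces, let $d=\dim W_-$, and let $\tau$ be the product of an orthonormal basis of $W_-$.

Since $\tau y=(-1)^d(\sigma y)\tau$, the isometric map $\tau^{-1}\theta|_E$ is vertical if $d$ is even and antivertical if $d$ is odd. By Lemmas \ref{lem-vert} and \ref{lem-anti}, $d$ is even and $\theta=\pm\tau$ on $E$. We absorb the sign in $\tau$. If $4$ divided $d$, then $\tau$ would be a non-degenerate symmetric form on $\Delta$ vanishing on $E$, which is impossible as $n>8$. So $d=2$ or $6$.

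Suppose that $d=6$ and that a unit spinor $\zeta\in\Delta_y$ is orthogonal to $W_-E$. Then $E^\perp=W_-\zeta$, by a dimension count. Summing over an orthonormal basis $(f_j)$ of $W_-$, we get $v=-\sum_j\kappa(f_j\zeta,f_j\zeta)=6y-2y_-$, where $y_-$ is the $W_-$-component of $y$. This is non-zero, a contradiction.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm-alg}}
If $d=6$, then $Z=0$ by Proposition \ref{prop-Zne0}, and $\theta=\tau$ acts as a unit volume form of the three-plane $W_+$. This is type (K). If $d=2$, it remains to compute $\mfh$.

Let $\chi=x+ix'$ with $x,x'\in X$. For $y\in W_-$ we have $\Omega_y\chi=2\tau y\chi$, so $B(\chi,\chi)y=|\chi|^2[\tau,y]$. For $y,z\in W_+$ we have $\Omega_y\chi=-(3s+1)\gamma_y\chi$, so
\[
\ip{B(\chi,\chi)y}{z}=\ip{\gamma_zx'}{(3s+1)\gamma_yx}-\ip{\gamma_zx}{(3s+1)\gamma_yx'} .
\]
Thus $B(\chi,\chi)=|\chi|^2\tau+\rho(x\wedge x')$, for an $\so(4)$-equivariant linear map $\rho:\wedge^2X\to\so(W_+)$.

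The bivector $x\wedge x'$ is unchanged when $\chi$ is multiplied by a phase, and $E$ meets every complex line in $X\otimes\C$. Hence $\mfh=\rho(\wedge^2X)$, and this lies in the stabiliser $\so(4)$ of $\theta$. By (A4), $\rho(x\wedge x')$ annihilates $x$ and $x'$. So the equivariant map $\rho:\wedge^2X_4\to\so(4)=\wedge^2X_4$ is a multiple of the Hodge star. It is non-zero, because $\ip{\rho(x\wedge x')e_1}{e_2}=8\ip{\gamma_{e_2}x'}{\gamma_{e_1}x}$ for $x,x'\in X_4$. Therefore $\mfh=\so(4)$ and $Z=W_-$. \qed

\section{Differential geometry of Killing spinor fields}\label{sec-geom}
\subsection{Backgrounds with more than 24 Killing spinors}
\begin{thm}\label{thm-main}
Let $(M,g,F)$ be a background of eleven-dimensional supergravity with $N>24$. Then either it is locally maximally supersymmetric, or it is locally isometric to Michelson's wave \eqref{eq-wave}, by isometries that match the four-forms. If $M$ is simply connected, then $N=32$ or $N=26$ respectively.
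\end{thm}

By Proposition \ref{prop-graded} and Theorem \ref{thm-alg}, every null line in $TM$ has type (O), (K) or (M). Type (M) is the case where $\theta$ has the largest rank, so it is an open condition. If it does not occur at $p$, then $\mcR_p=0$ by Proposition \ref{prop-flat}, and $\mcR=0$ by (F3). We may therefore assume that at each point $p$ there is a null vector $\ell_0$ of type (M).

\begin{lem}\label{lem-F}
There is an orthogonal splitting $V=V_4\oplus V_7$, with $V_4$ Lorentzian and $\ell_0\in V_4$, and an orthonormal basis $e_1,\dots,e_7$ of $V_7$, such that
\[
F_p=\nu\wedge\varphi+a\,e_{4567}+b\,\Xi,\qquad \Xi:=e_{23}\wedge\omega_1+e_{31}\wedge\omega_2+e_{12}\wedge\omega_3 .
\]
Here $a,b\in\R$, and $\nu\in V_4$ satisfies $\nu(\ell_0)\ne0$ and $g(\nu,\nu)=b^2$.
\end{lem}
\begin{proof}
By Proposition \ref{prop-graded}, each element of $\mfh=\so(4)$ is induced by the derivative of a Killing field that vanishes at $p$ and preserves $F$. By Levi's theorem, $\so(4)$ lifts to a subalgebra of $\so(V)$ annihilating $\ell_0$ and $F_p$. Its fixed space $V_4$ is non-degenerate and contains $\ell_0$, and $V_7=V_4^\perp$ maps isomorphically onto $W_+$.

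There are no $\so(4)$-invariant one-forms or two-forms on $V_7$. The invariant three-forms are spanned by $e_{123}$ and $\sum_ie_i\wedge\omega_i$, and the invariant four-forms by $e_{4567}$ and $\Xi$. So
\[
F_p=\nu'\wedge e_{123}+\nu\wedge\textstyle\sum_ie_i\wedge\omega_i+a\,e_{4567}+b\,\Xi+c\,\mathrm{vol}_4,
\]
with $\nu,\nu'\in V_4$ and $\nu'(\ell_0)=-3\nu(\ell_0)\neq0$.

For null $\ell\in V_4$, the spectrum of $12\theta$ consists of $\nu'(\ell)^2+2\nu(\ell)^2$ three times, $3\nu(\ell)^2$ four times, and two zeros. For $\ell$ near $\ell_0$ it is proportional to \eqref{eq-spec}, so $\nu'(\ell)=-3\nu(\ell)$ by continuity. Hence $\nu'=-3\nu$.

Next take $\ell=u+e_1$, where $u\in V_4$ is a unit timelike vector and $\R\ell$ is close to $\R\ell_0$. The screen space is $(u^\perp\cap V_4)\oplus(e_1^\perp\cap V_7)$. Put $t=\nu(u)$, which is large, and let $\nu_0$ be the component of $\nu$ orthogonal to $u$. Then $|\nu_0|^2=g(\nu,\nu)+t^2>0$, and
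\[
12\theta=\nu_0\wedge(3e_{23}-\omega_1)+e_2\wedge(t\omega_2+b\omega_3)+e_3\wedge(t\omega_3-b\omega_2)+c\,\iota_u\mathrm{vol}_4 .
\]
The spectrum of this form consists of
\[
11|\nu_0|^2+c^2\ \text{(once)},\quad 9|\nu_0|^2+2(t^2+b^2)\ \text{(twice)},\quad |\nu_0|^2+2(t^2+b^2)\ \text{(four times)},\quad c^2\ \text{(twice)}.
\]
Comparison with \eqref{eq-spec} gives $c=0$ and $|\nu_0|^2=t^2+b^2$.
\end{proof}

\begin{lem}\label{lem-par}
We have $\nabla F=0$ and $a=b=0$. Thus $F_p=\nu\wedge\varphi$ with $\nu$ null.
\end{lem}
\begin{proof}
The module $V\otimes\wedge^4V$ is the sum of $\wedge^5V$, $\wedge^3V$ and the irreducible Cartan product. The condition that $\dot\theta=0$ for all null $\ell$ defines a proper submodule containing the first two summands. Since $dF=0$, Theorem \ref{thm-alg} therefore gives $\nabla_XF=X\wedge G$ for a three-form $G$. By the field equations, $G$ is a non-zero constant multiple of $\star(F\wedge F)$.

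At $p$ we have $F\wedge F=-6(a+2b)\,\nu\wedge\mathrm{vol}_7$, so $G\in\wedge^3V_4$. On the other hand, $\nabla_XF\in\so(V)\cdot F_p$ by (F2) and (F3), and every form in $\so(V)\cdot F_p$ has degree at most two in $V_4$. Taking $X\in V_7$, we conclude that $G=0$ and $a=-2b$. As $p$ was arbitrary, $\nabla F=0$.

Suppose $b\ne0$. Then the support $V_8=\R\nu\oplus V_7$ of $F$ is Euclidean and parallel, so $R$ splits as a sum of curvature tensors $R_8$ on $V_8$ and $R_3$ on $V_8^\perp$. Let $\ell$ be a null vector near $\ell_0$, and let $x\neq0$ be its $V_8$-component. Then $12\theta=\iota_xF$ has support $W_+=x^\perp\cap V_8$. By Theorem \ref{thm-alg}, the Jacobi operator of $R_8$ in the direction $x$ is a non-zero scalar on this space.

This holds for an open set of $x$, so $R_8$ has constant non-zero sectional curvature. Its values then span $\so(V_8)$. They annihilate the parallel form $F$, which forces $F=0$, a contradiction.
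\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-par}, there is a linear isometry of $V$ onto a tangent space of \eqref{eq-wave} matching the four-forms. Use any such isometry to transfer the curvature tensor of the wave to a tensor $R'$ on $V$.

The wave has $26$ Killing spinors, so Theorem \ref{thm-alg} applies to both backgrounds. Every null vector $\ell$ with $\nu(\ell)\ne0$ has type (M), and in this type $A$ is determined by $\theta$. By continuity,
\[
g\big((R-R')(\ell,y)\ell,y\big)=0\qquad\text{for all null $\ell$ and all }y\perp\ell .
\]
The curvature tensors with this property form a submodule that contains neither the Weyl module nor the tracefree Ricci module. So $R-R'$ has constant curvature. By the Einstein equation its Ricci tensor vanishes, whence $R=R'$.

Thus $R$ is determined pointwise by $F$. Since $F$ is parallel, so is $R$. The wave is a symmetric space with parallel four-form. By Cartan's theorem, our linear isometry extends to a local isometry, and this matches the two parallel four-forms. We may take it to preserve orientations, because $x^8\mapsto-x^8$ is a symmetry of \eqref{eq-wave}.

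Finally, every connected open subset of the wave has exactly $26$ Killing spinors, since $\dim E\le10$ in type (M). So in both cases the local Killing spinors on $M$ form a locally constant sheaf, of rank $32$ or $26$. This sheaf is constant if $M$ is simply connected.
\end{proof}

\begin{rem}
The last part of the proof of Lemma \ref{lem-par} cannot be replaced by an argument about the types of the forms $\theta$ alone. The $\mathrm{Sp}(2)\mathrm{Sp}(1)$-invariant four-form on $\R^8$ splits one half-spin module as $\R^5\oplus\R^3$. So its contraction with any non-zero vector is, up to scale, of the kind described in Lemma \ref{lem-model}.
\end{rem}

\subsection{Application to type IIA supergravity}
Locally, a background of massless type IIA supergravity is the quotient of an eleven-dimensional background by a spacelike Killing field $\xi$ preserving $F$. Its Killing spinors are those with $\mcL_\xi\epsilon=0$.

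Michelson \cite[\S IV.A]{Mi} exhibits two spacelike Killing fields $\xi_8,\xi_9$ of \eqref{eq-wave} that preserve all $26$ Killing spinors, as does $\partial_-$. At the origin they equal $\partial_8$ and $\partial_9$. They are rotated into each other by the rotations of the $(x^8,x^9)$-plane, and together with $\partial_-$ they span a Heisenberg algebra with centre $\R\partial_-$.

\begin{cor}\label{cor-IIA}
A background of massless type IIA supergravity with more than $24$ Killing spinors is locally the quotient either of Minkowski space by a translation, or of \eqref{eq-wave} by a multiple of $\xi_8$.
\end{cor}
\begin{proof}
Apply Proposition \ref{prop-graded} to the space $\mcK$ of $\xi$-invariant Killing spinors. The fields $K_\epsilon$ with $\epsilon\in\mcK$ commute with $\xi$. So any linear combination of them that vanishes at $p$ has a derivative annihilating $\xi_p$. Hence, for every null $\ell\perp\xi_p$, the vector $\xi_p$ defines a non-zero element of $Z$, and $\ell$ is not of type (K). These null vectors span $\xi_p^\perp$.

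Suppose that the eleven-dimensional background is locally maximally supersymmetric and not flat. Then $F$ is decomposable \cite{FP}, so all null $\ell\perp\xi_p$ have type (O). But the null vectors with $\theta=0$ lie in the tangent space of the anti-de Sitter factor or, for the Kowalski-Glikman wave, in the parallel null line. They cannot span $\xi_p^\perp$. By Theorem \ref{thm-main}, the background is therefore flat or locally isometric to \eqref{eq-wave}.

A Killing field that preserves every element of $\mcK$ and vanishes at $p$ is zero. Indeed, its derivative annihilates $S'$, and hence the vectors $K_\epsilon(p)$, which span $V$. In the flat case, it follows that $\xi$ is a translation.

In the case of the wave, take $p$ to be the origin, and let $V_0=\operatorname{span}(\partial_-,\partial_8,\partial_9)$ be the kernel of $F_p$. For null $\ell\perp\xi_p$ with $\nu(\ell)\neq0$, the equality $Z=W_-$ gives $\xi_p\in V_0+\R\ell$. These vectors $\ell$ span $\xi_p^\perp$, so $\xi_p\in V_0$. Hence $\xi$ is a non-central element of the Heisenberg algebra spanned by $\xi_8$, $\xi_9$ and $\partial_-$. A rotation and an inner automorphism of this algebra take it to a multiple of $\xi_8$.
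\end{proof}

\end{document}
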